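\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{Invariant radical ideals of double affine Hecke algebras and matrix Macdonald-Ruijsenaars systems}
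\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all radical ideals which are submodules in the polynomial representation of the double affine Hecke algebra of a reduced root system. The Hecke parameters are arbitrary and $q$ is not a root of unity. The general answer is a finite criterion in terms of convex polyhedra. For equal parameters, hence for all parameters in types $A$, $D$, $E$, we turn it into an explicit list, governed by the subdiagrams of the extended Dynkin diagram whose components have the same Coxeter number. Examples show that this description fails for unequal parameters. On every component of an equidimensional invariant arrangement the Macdonald operators induce a complete commuting family of matrix difference operators. This extends the theorems of Feigin and Silantyev, which give sufficient conditions for invariance and scalar operators.
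\end{abstract}

\noindent{\bf Keywords:} double affine Hecke algebra; radical ideal; wheel condition; Hessenberg variety; Macdonald operator

\tableofcontents

\section{Introduction}

The aim of this paper is to find all submodules of the polynomial representation of a double affine Hecke algebra (DAHA) that are defined by vanishing on a subvariety, and to construct the associated integrable systems. The prototype of these systems is given by the operator
\begin{equation}\label{MR}
M=\sum_{i=1}^{n+1}\prod_{j\ne i}g(x_j-x_i)\,\T^\hbar_{x_i},\qquad g(z)=\frac{te^z-t^{-1}}{e^z-1},
\end{equation}
of Ruijsenaars~\cite{Ruijs} and Macdonald, where $\T^\hbar_{x_i}$ shifts $x_i$ by $\hbar$. Its analogues for other root systems and their quantum integrals come from Cherednik's DAHA~\cite{CherDAHA,Mac}. Deformations of~\eqref{MR} with two kinds of particles are due to Chalykh~\cite{Chalykh} and to Sergeev and Veselov~\cite{SV}; see~\cite{HLNR} for later developments.

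Ideals of symmetric polynomials stable under~\eqref{MR} were defined by wheel conditions in~\cite{FJMM}. Kasatani constructed DAHA submodules of this kind in types $A_n$ and $(C_n^\vee,C_n)$~\cite{KasA,KasCC}. The work closest to ours is that of Feigin and Silantyev~\cite{FS}, which treats all root systems. To a set $S_0$ of simple roots they attach an arrangement of planes. They prove that its ideal is invariant if each component of $S_0$ has generalized Coxeter number $\hbar$ \cite[Theorem~3.3]{FS}, and they obtain from it commuting scalar difference operators \cite[Theorems~4.1,~4.3]{FS}. Higher multiples of $\hbar$ are allowed only for components of type $A$ \cite[Theorem~3.11]{FS}, and no operators are derived in that case.

These conditions are only sufficient. For rational Cherednik algebras, on the other hand, Feigin~\cite{F} classified the invariant radical ideals. When the multiplicity $c$ is constant, they are the intersections of ideals labelled by subdiagrams of the Coxeter diagram all of whose components have Coxeter number $1/c$. For DAHA the parameters at which the polynomial representation is reducible were found by Cherednik~\cite{CherNS}, but we know of no classification of the invariant radical ideals. We give one here. Compared with~\cite{F,FS}, the Dynkin diagram has to be replaced by the extended one, and higher multiples of $\hbar$ occur in every type.

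Several of our tools are borrowed. The polyhedra we use are of the kind that describe calibrated modules in the works of Ram~\cite{Ram} and Cherednik~\cite{CherFT}, and the basic zero-dimensional examples are Cherednik's perfect representations~\cite{CherDAHA}. Graded Lie algebras, convolution and Hessenberg varieties were applied to DAHA and its degenerations by Vasserot~\cite{Vas}, Varagnolo and Vasserot~\cite{VV}, and Oblomkov and Yun~\cite{OY}. Borel--de Siebenthal subsystems appear in Etingof's reducibility criterion~\cite{Et}. Matrix differential operators were obtained from invariant ideals in~\cite{FVV} by tensoring with a representation of the Weyl group; our matrix structure comes instead from parallel planes.

The paper is organized as follows. Section~\ref{s2} fixes the notation. In Section~\ref{s3} we prove a necessary and sufficient condition for invariance, valid for all Hecke parameters (Theorem~\ref{ThA}). We deduce the sharp form of the theorems of~\cite{FS} for arbitrary multiples of $\hbar$ (Corollary~\ref{CorFS}). Section~\ref{s4} contains the main result, the explicit classification for equal parameters (Theorem~\ref{ThB}). No assumption on the dimensions of the components is made, and removing such an assumption is the hardest part of the proof. In Subsection~\ref{s44} we show that the analogous statement is false for unequal parameters. In Section~\ref{s5} we construct the matrix difference operators, prove their integrability and compute their size (Theorems~\ref{ThC},~\ref{ThD} and Proposition~\ref{PropSize}).

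\section{Polynomial representation and Macdonald operators}\label{s2}

In this section we collect the facts about DAHA that we need. We consider DAHA of type $\wh R$ in the conventions of~\cite{FS}; see also~\cite{CherDAHA,Mac}.

\subsection{Double affine Hecke algebra}

Let $R\subset E=\mathbb R^n$ be a reduced irreducible root system with Weyl group $W$, simple roots $\Delta$ and maximal root $\theta$. Let $P$, $P^\vee$, $Q^\vee$ be the weight, coweight and coroot lattices. Put $V=E\otimes\CC$ and $\TT=V/2\pi iQ^\vee$. The algebra $\cP$ of regular functions on the torus $\TT$ has the basis $e^\mu$, $\mu\in P$. Subsets of $\TT$ are called closed if they are Zariski closed. Throughout we fix $\hbar\in\CC\setminus\pi i\mathbb Q$, so that $q=e^{\hbar/2}$ is not a root of unity.

An affine root $a=[\alpha,k]\in\wh R=R\times\ZZ$ has the gradient $\dot a=\alpha$. It defines the function $a(v)=(\alpha,v)+k$ on $E$ and the function $e^a(x)=e^{(\alpha,x)+k\hbar}$ on $\TT$. The walls $a=0$ cut $E$ into open alcoves. The fundamental alcove $\cA$ is bounded by the simple affine roots $a_0=[-\theta,1],a_1,\ldots,a_n$, and $\wh R_+$ is the set of affine roots positive on $\cA$.

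The group $\wh W=W\ltimes\tau(P^\vee)$ acts on $E$ and on $\TT$, with $\tau(\lambda)v=v+\lambda$ and $\tau(\lambda)x=x+\hbar\lambda$. It acts on functions by $(wf)(x)=f(w^{-1}x)$, so $we^a=e^{wa}$. Let $s_i=s_{a_i}$, and let $\Pi$ be the stabilizer of $\cA$. Note that the reflection $s_a$ fixes every point of $\TT$ at which $e^a=1$.

Let $t_a\in\CC^*$ be a $W$-invariant function of $\dot a$, and let $t_i=t_{a_i}$. We identify DAHA $\cH$ with the algebra of operators on $\cP$ generated by $\cP$, by $\Pi$ and by
\begin{equation}\label{Ti}
T_i=t_i+c_{a_i}(s_i-1),\quad 0\le i\le n,\qquad c_a=t_a^{-1}\,\frac{e^a-t_a^2}{e^a-1}.
\end{equation}
Submodules of $\cP$ are ideals. The radical ideals are the ideals $I_\cD$ of functions vanishing on closed sets $\cD\subset\TT$. We call $\cD$ \emph{invariant} if $\cH I_\cD\subset I_\cD$.

\begin{Lem}\label{dense}
Let $K\subset E$ be a rational polyhedral cone and $x\in\TT$. A closed set containing $x-\hbar\lambda$ for all $\lambda\in K\cap P^\vee$ contains $x+\CC K$, where $\CC K$ is the complex span of $K$.
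\end{Lem}

\noindent{\bf Proof.} Weights $\mu$ with distinct restrictions to $K$ give distinct characters $\lambda\mapsto e^{-\hbar(\mu,\lambda)}$ of the semigroup $K\cap P^\vee$. These are linearly independent. So a function in $\cP$ vanishing at all the points $x-\hbar\lambda$ vanishes on $x+\CC K$. \qed

\subsection{Macdonald-Ruijsenaars systems}

The Cherednik operators $Y^\lambda\in\cH$, $\lambda\in P^\vee$, span a copy of the group algebra of $P^\vee$. The sums $\sum_{\nu\in W\lambda}Y^\nu$ preserve $\cP^W$ and act there by difference operators $M_\lambda$, which span a commutative algebra $\mathfrak R$. For a dominant weight $\mu$ put $m_\mu=\sum_{\mu'\in W\mu}e^{\mu'}$. The operators $M\in\mathfrak R$ are triangular in the dominance order~\cite{CherDAHA,Mac}:
\begin{equation}\label{triang}
Mm_\mu=\gamma_\mu(M)\,m_\mu+\text{lower terms},\qquad \gamma_\mu(M_\lambda)=\sum_{\nu\in W\lambda}e^{(\nu,\varrho-\hbar\mu)},
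\end{equation}
where $\varrho=\sum_{\alpha\in R_+}\alpha\log t_\alpha$.

\section{Invariant radical ideals}\label{s3}

In this section the parameters $t_a$ are arbitrary. For an irreducible closed set $C\subset\TT$ we record the zeros and the poles of the functions $c_a$ along $C$:
\[
\Phi(C)=\{a\in\wh R\mid e^a|_C=t_a^2\ne1\},\qquad \Psi(C)=\{a\in\wh R\mid e^a|_C=1\ne t_a^2\}.
\]
Each gradient occurs in either set at most once, so both sets are finite. Put $\Phi_+(C)=\Phi(C)\cap\wh R_+$ and
\begin{gather*}
\Omega(C)=\{v\in E\mid a(v)>0\ \ \forall a\in\Phi_+(C)\},\\
W(C)=\{w\in\wh W\mid w\cA\subset\Omega(C)\},\qquad \cD(C)=\bigcup_{w\in W(C)}w^{-1}C.
\end{gather*}
A \emph{plane} is a translate $C$ of a subtorus of $\TT$. We denote its direction by $L(C)\subset V$.

\begin{Def}
A plane $C$ is \emph{balanced} if the convex cone generated by the gradients of $\Phi_+(C)$ is the whole orthogonal complement of $L(C)$ in $E$. It is \emph{admissible} if, in addition, no wall $b=0$ with $b\in\Psi(C)$ meets $\Omega(C)$.
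\end{Def}

A balanced plane is a connected component of the set defined by the equations $e^a=t_a^2$, $a\in\Phi_+(C)$. Its polyhedron $\Omega(C)$ is bounded modulo $L(C)$.

\begin{Th}\label{ThA}
There are finitely many balanced planes, and for each of them $\cD(C)$ is a finite union of balanced planes. A closed set $\cD\subset\TT$ is invariant if and only if there are balanced planes $C_1,\ldots,C_m$ such that
\begin{itemize}
\item[(1)] $\cD=\cD(C_1)\cup\ldots\cup\cD(C_m)$;
\item[(2)] if $w\in W(C_j)$ and $wa_i\in\Psi(C_j)$ for some $i$, then $w^{-1}C_j$ lies in a plane of greater dimension contained in $\cD$.
\end{itemize}
In particular, the equidimensional invariant sets are exactly the unions of the sets $\cD(C)$ over families of admissible planes of the same dimension.
\end{Th}

We prove the theorem in the next two subsections.

\subsection{Invariance under the generators}

\begin{Lem}\label{local}
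A closed set $\cD$ is invariant if and only if $\Pi\cD=\cD$ and, for every irreducible component $C$ of $\cD$ and every $i=0,\ldots,n$,
\[
\text{\rm(a)}\ \ a_i\notin\Psi(C),\qquad\quad \text{\rm(b)}\ \ a_i\in\Phi(C)\ \text{ or }\ s_iC\subset\cD.
\]
\end{Lem}

\noindent{\bf Proof.} Invariance of $I_\cD$ under $\Pi$ means that $\Pi\cD=\cD$. If (a) holds, then $c_{a_i}$ is regular at a generic point of $C$, and $T_if=c_{a_i}s_if$ on $C$ for $f\in I_\cD$. This vanishes for all such $f$ exactly when (b) holds.

If (a) fails, then $s_i$ fixes $C$ pointwise. Choose $f_0\in\cP$ vanishing on the other components but not on $C$. Then $f=(e^{a_i}-1)f_0\in I_\cD$, and
\[
\frac{s_if-f}{e^{a_i}-1}=-e^{-a_i}s_if_0-f_0 .
\]
Hence $T_if|_C=2(t_i-t_i^{-1})f_0|_C\ne0$. \qed

\begin{Rem}
In~\cite{FS} the ideals are taken in the space of smooth functions on $\TT$. This makes no difference. The first paragraph of the proof applies to smooth functions by continuity, and an invariant ideal of smooth functions meets $\cP$ in an invariant ideal.
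\end{Rem}

\begin{Lem}\label{gallery}
If $\cD$ is invariant and $C\subset\cD$ is closed and irreducible, then $\cD(C)\subset\cD$.
\end{Lem}

\noindent{\bf Proof.} Property (b) passes from the components of $\cD$ to all its irreducible closed subsets, because $\Phi$ can only grow when the set shrinks. Let $w=s_{i_1}\cdots s_{i_l}\pi$, $\pi\in\Pi$, be a reduced expression for $w\in W(C)$, and put $w_j=s_{i_1}\cdots s_{i_j}$. The root $w_{j-1}a_{i_j}$ is positive on $\cA$ and negative on $w\cA$, so it is not in $\Phi(C)$. Thus $a_{i_j}\notin\Phi(w_{j-1}^{-1}C)$. By (b) and induction $w_j^{-1}C\subset\cD$ for all $j$, and hence $w^{-1}C\subset\cD$. \qed

\subsection{Components of an invariant set}

\begin{Lem}\label{bal}
Every irreducible component $C$ of an invariant set $\cD$ is a balanced plane.
\end{Lem}

\noindent{\bf Proof.} Let $K=\{\lambda\in E\mid(\dot a,\lambda)\ge0\ \forall a\in\Phi_+(C)\}$. If $\lambda\in K\cap P^\vee$, then $\tau(\lambda)\in W(C)$, so $C-\hbar\lambda\subset\cD$ by Lemma~\ref{gallery}. By Lemma~\ref{dense} the irreducible set $C+\CC K$ lies in $\cD$, so it equals $C$. For $a\in\Phi_+(C)$ the function $e^a$ is constant on $C$, so $\dot a$ vanishes on $K$. Therefore $K$ is the common kernel of these gradients, and $C$ is a plane with direction $\CC K$. By duality of cones the gradients generate $K^\perp$. \qed\\

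\noindent{\bf Proof of Theorem~\ref{ThA}.} Let $C$ be balanced. Every $a\in\Phi_+(C)$ belongs to a minimal subset of $\Phi_+(C)$ whose gradients satisfy a relation $\sum n_b\dot b=0$ with coprime positive integers $n_b$. Only finitely many such relations exist in $R$. The sum $\sum n_bb$ is an integer $k$, which is determined by $e^{k\hbar}=\prod t_b^{2n_b}$. The constant terms of the roots $b$ are non-negative, hence at most $k$. So there are finitely many possible sets $\Phi_+(C)$, and finitely many balanced planes. If $w\in W(C)$, then $w^{-1}\Phi_+(C)\subset\Phi_+(w^{-1}C)$, so $w^{-1}C$ is balanced. This proves the first claim.

If $\cD$ is invariant, we take its components for the $C_j$. Lemmas~\ref{gallery} and~\ref{bal} give (1). By (a), a plane $w^{-1}C_j$ as in (2) is not a component, which gives (2).

For the converse, note that $W(C)\Pi=W(C)$, and that
\begin{equation}\label{step}
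w\in W(C),\ \ wa_i\notin\Phi(C)\quad\Longrightarrow\quad ws_i\in W(C),
\end{equation}
since $wa_i$ is the only root positive on $w\cA$ and negative on $ws_i\cA$. So (1) implies $\Pi\cD=\cD$ and (b), while (2) implies (a).

Finally, by~\eqref{step} a wall of $\Psi(C)$ meets $\Omega(C)$ if and only if $wa_i\in\Psi(C)$ for some $w\in W(C)$ and some $i$. This gives the last claim. \qed

\subsection{Shifted parabolic ideals}

Let $t_\alpha^2=e^{\eta_\alpha}$ with a $W$-invariant function $\eta$. Let $S_0\subset\Delta$ have the connected components $S_\ell=\{\alpha^\ell_j\}$, and let $R_\ell$ be the corresponding root systems, with maximal roots $\theta_\ell=\sum_jn^\ell_j\alpha^\ell_j$. The generalized Coxeter numbers of~\cite{FS} are $h^\ell_\eta=\eta_{\theta_\ell}+\sum_jn_j^\ell\eta_{\alpha_j^\ell}$. Let $\cD_0\subset\TT$ be the image of the affine subspace $(\alpha,x)=\eta_\alpha$, $\alpha\in S_0$.

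\begin{Cor}\label{CorFS}
Suppose that $h^\ell_\eta\in r_\ell\hbar+2\pi i\ZZ$ with integers $r_\ell\ge1$. Put $\Sigma=S_0\cup\{[-\theta_\ell,r_\ell]\}_\ell$, and let $\cD$ be the union of the planes $w\cD_0$ over all $w\in\wh W$ with $w\Sigma\subset\wh R_+$. Then $\cD$ is invariant if and only if
\[
\sum_jm_j\eta_{\alpha_j^\ell}-k\hbar\notin2\pi i\ZZ
\]
for every $\ell$, every positive root $\alpha=\sum_jm_j\alpha_j^\ell$ of $R_\ell$ with $t_\alpha^2\ne1$, and every integer $k$ with $0<k<r_\ell\max_j(m_j/n_j^\ell)$.
\end{Cor}

\noindent{\bf Proof.} We have $e^a=t_a^2$ on $\cD_0$ for $a\in\Sigma$. The union is finite, because the constant terms of the roots in $w\Sigma$ are bounded. It is stable under $\Pi$. If $a_i\notin w\Sigma$, then $s_iw\Sigma\subset\wh R_+$. If $a_i\in w\Sigma$, then either $a_i\in\Phi(w\cD_0)$, or $t_i^2=1$ and $s_i$ fixes $w\cD_0$. So (b) holds.

No root of $\pm\Sigma$ belongs to $\Psi(\cD_0)$. Hence (a) holds exactly when no wall of $\Psi(\cD_0)$ meets the region $\{v\mid a(v)>0\ \forall a\in\Sigma\}$. The roots constant on $\cD_0$ are those of the systems $R_\ell$. On this region $\alpha$ takes precisely the values strictly between $0$ and $r_\ell\max_j(m_j/n_j^\ell)$. \qed

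\begin{Rem}
If $h^\ell_\eta=\hbar$ for all $\ell$, the condition is empty. Composing $w$ with a symmetry of $\Sigma$, which preserves $\cD_0$, we may then assume $wS_0\subset R_+$. This recovers \cite[Theorem~3.3]{FS}. The condition also holds if $\eta$ is constant on each $R_\ell$, $h^\ell_\eta=r_\ell\hbar$, and $r_\ell$ is prime to the Coxeter number of $R_\ell$. So the restriction to type $A$ in \cite[Theorem~3.11]{FS} is unnecessary.
\end{Rem}

\section{The case of equal parameters}\label{s4}

In Subsections~\ref{s41}--\ref{s43} we assume that $t_a=t$ for all $a$. In types $A$, $D$, $E$ this is no restriction. Let $h$ be the order of $t^2$ in the group $\cE=\CC^*/e^{\hbar\ZZ}$. If $h$ is finite, define $r\in\ZZ$ by $t^{2h}=e^{r\hbar}$.

Suppose that $2\le h<\infty$ and $r\ge1$. Let $R_0\subset R$ be a non-empty root subsystem whose irreducible components $R_1,\ldots,R_m$ all have Coxeter number $h$. Let $\wt R$ be the set of roots in the linear span of $R_0$. Choose bases $S_\ell$ of $R_\ell$, with maximal roots $\theta_\ell$. Let $\Sigma_\ell\subset\wh R_+$ contain one root with each gradient from $S_\ell\cup\{-\theta_\ell\}$, and suppose that $\sum_{a\in\Sigma_\ell}n_aa=r$, where the $n_a$ are the marks of the extended Dynkin diagram of $R_\ell$. Put $\Sigma=\bigcup_\ell\Sigma_\ell$.

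\begin{Def}
A \emph{wheel plane of type $R_0$} is a connected component $C$ of the set $\{x\in\TT\mid e^a(x)=t^2\ \forall a\in\Sigma\}$ such that
\begin{equation}\label{star}
e^\beta|_C\notin t^{2\ZZ}e^{\hbar\ZZ}\qquad\text{for all }\beta\in\wt R\setminus R_0.
\end{equation}
\end{Def}

Condition~\eqref{star} is empty if $R_0$ is parabolic, that is, if $R_0=\wt R$.

\begin{Th}\label{ThB}
Invariant sets other than $\emptyset$ and $\TT$ can exist only if $2\le h<\infty$ and $r\ge1$. In that case:
\begin{itemize}
\item[(i)] The invariant sets other than $\TT$ are exactly the unions of the sets $\cD(C)$, where $C$ runs over a family of wheel planes. Every wheel plane is admissible, and $\cD(C)$ is the union of the planes $wC$ with $w\Sigma\subset\wh R_+$.
\item[(ii)] Up to the action of $W$, the types of wheel planes are exactly the subsystems given by the non-empty proper subdiagrams of the extended Dynkin diagram of $R$ all of whose connected components have Coxeter number $h$.
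\end{itemize}
\end{Th}

The main difficulty is condition (2) of Theorem~\ref{ThA}, which allows poles to be hidden inside larger components. We show in the next two subsections that this does not happen.

\begin{Prop}\label{nopoles}
If $C$ is an irreducible component of an invariant set, then $\Psi(C)=\emptyset$.
\end{Prop}

\subsection{Ideals attached to alcoves}\label{s41}

Assume that a balanced plane other than $\TT$ exists. A positive relation among its gradients gives $t^{2j}=e^{k\hbar}$ with integers $j,k>0$. Choose a group homomorphism $\lg\colon\CC^*\to\mathbb R$ with $\lg e^\hbar=1$. Then $c=\lg t^2>0$.

Fix $x\in\TT$ and write $\Phi=\Phi(x)$, $\Psi=\Psi(x)$. Define $v_x\in E$ by $(\mu,v_x)=\lg e^\mu(x)$ for $\mu\in P$. Then
\begin{equation}\label{centre}
a(v_x)=c>0\quad(a\in\Phi),\qquad b(v_x)=0\quad(b\in\Psi).
\end{equation}
The group $W_x$ generated by the reflections $s_b$, $b\in\Psi$, fixes both $x$ and $v_x$.

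Let $\cD$ be an invariant set, and let $\cS=\CC[V]$. For an alcove $A=w\cA$ let $I_A\subset\cS$ be the ideal of polynomials vanishing on the directions of all components of $w\cD$ that pass through $x$. It is well defined since $\Pi\cD=\cD$. Note that
\[
I_A=\cS\iff w^{-1}x\notin\cD .
\]
For $b\in\wh R$ define an operator $\vartheta_b$ on $\cS$ by
\[
\vartheta_bf=\dot bf\ \ (b\in\Phi),\qquad \vartheta_bf=(f-s_{\dot b}f)/\dot b\ \ (b\in\Psi),\qquad \vartheta_bf=f\ \ \text{otherwise}.
\]

\begin{Lem}\label{cross}
Let $A$, $A'$ be adjacent alcoves separated by the wall of a root $b$ which is positive on $A$. Then $\vartheta_bI_{A'}\subset I_A$.
\end{Lem}

\noindent{\bf Proof.} Write $A=w\cA$, $b=wa_i$, $A'=ws_i\cA$. Let $f\in I_{A'}$, and let $C\ni x$ be a component of $w\cD$. By Lemma~\ref{local}(b) there are two possibilities. Either $b\in\Phi(C)\subset\Phi$, and then $\dot b$ vanishes on $L(C)$; or $C\subset ws_i\cD$, and then $f$ vanishes on $L(C)$. This settles the case $b\notin\Psi$.

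If $b\in\Psi$, the second possibility holds. Moreover $s_bC$ is a component of $ws_i\cD$ through $x$, so $s_{\dot b}f$ also vanishes on $L(C)$. By Lemma~\ref{local}(a), $\dot b$ is not zero on $L(C)$. Hence $\vartheta_bf$ vanishes there. \qed\\

Let $\g$ be the simple Lie algebra with root system $R$ and Cartan subalgebra $\mathfrak h=V$. We grade $\g$ by the group $\cE$, giving the root space $\g_\alpha$ the degree $e^\alpha(x)$. Let $\g^{(j)}$ be the component of degree $t^{2j}$. Then $\g^{(0)}$ is the Lie algebra of a connected reductive subgroup $G$ of the adjoint group. The roots of $G$ are the gradients of $\Psi$, and its Weyl group is $W_x$. Let $H\subset G$ be the maximal torus with Lie algebra $\mathfrak h$, and let $n_u\in G$ represent $u\in W_x$.

For an alcove $A$, let $B_A\subset G$ be the Borel subgroup given by the roots $b\in\Psi$ positive on $A$. Put
\[
U_A=(\mathfrak h\cap\g^{(1)})\oplus\bigoplus_{a\in\Phi,\ a|_A>0}\g_{\dot a}\ \subset\ \g^{(1)}.
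\]
The first summand is non-zero only if $t^2=e^{k\hbar}$, and then $k=c>0$. It follows that $U_A$ is stable under $B_A$. Hence $GU_A$ is closed, being the image of $G\times^{B_A}U_A$ under a proper map. Also $U_{uA}=n_uU_A$ for $u\in W_x$.

The proof of the next lemma adapts the standard cell decomposition of Steinberg varieties (cf.~\cite{CG,Vas}).

\begin{Lem}\label{conv}
If $U_A\subset GU_{A'}$ and $I_{A'}=\cS$, then $I_A=\cS$.
\end{Lem}

\noindent{\bf Proof.} The hypotheses do not change if $A'$ is replaced by $uA'$ with $u\in W_x$. So we may assume that $B_{A'}=B_A=B$. Consider
\[
\cY=\{(gB,y)\in G/B\times U_A\mid y\in gU_{A'}\}
\]
and its projection $p\colon\cY\to U_A$, which is projective and surjective. We use $H$-equivariant Chow groups with complex coefficients~\cite{EG}. The Chow group of $U_A$ is $\cS\cdot[U_A]$, so the image of $p_*$ is an ideal of $\cS$. We show that this ideal contains $1$ and lies in $I_A$.

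Choose a component $\cY'$ of $\cY$ mapping onto $U_A$, with generic fibre of dimension $d$. Let $\mathcal L$ be an ample equivariant line bundle on $G/B$. Then $p_*(c_1(\mathcal L)^d\cap[\cY'])$ is $[U_A]$ times the degree of the generic fibre. So the image contains $1$.

The part $\cY_u$ of $\cY$ over the Schubert cell $Bn_uB/B$ is a vector bundle with fibre $U_A\cap U_{uA'}$. As an $H$-variety it is a linear representation. By excision, the Chow group of $\cY$ is generated over $\cS$ by any classes $\zeta_u$, $u\in W_x$, such that $\zeta_u$ is supported on $\bigcup_{u'\le u}\cY_{u'}$ and restricts to $[\cY_u]$. It remains to find such classes with $p_*\zeta_u\in I_A$.

Take a minimal gallery $A=A_0,A_1,\ldots,A_l=uA'$. Let $b_j$ be the root positive on $A_{j-1}$ and negative on $A_j$. Put $B_j=B_{A_j}$, and let $P_j$ be the group generated by $B_{j-1}$ and $B_j$. It is a minimal parabolic subgroup if $b_j\in\Psi$, and it equals $B_j$ otherwise. The gallery crosses each wall at most once. Therefore
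\[
X=P_1\times^{B_1}\cdots\times^{B_{l-1}}P_l/B_l,\qquad [g_1,\ldots,g_l]\mapsto g_1\cdots g_ln_uB,
\]
is a Bott--Samelson resolution of the Schubert variety of $u$. The preimage of the open cell is the $B$-orbit of $[1,\ldots,1]$, and it maps isomorphically onto the cell.

On $X$ we have the vector bundles $U_j=g_1\cdots g_jU_{A_j}$. If $b_j\notin\Phi$, then $U_{j-1}\subset U_j$. If $b_j\in\Phi$, then $U_j\subset U_{j-1}$, and the quotient $\mathcal L_j$ is a line bundle with weight $\dot b_j$ at $[1,\ldots,1]$. Let $X_j\subset X\times U_A$ be defined by the condition $y\in U_0\cap\ldots\cap U_j$. Then $X_j=X_{j-1}$ if $b_j\notin\Phi$. Otherwise $X_j$ is the zero locus of a section of $\mathcal L_j$ on $X_{j-1}$. Apply the localized first Chern classes of these sections \cite[\S14.1]{Ful} successively to $[X\times U_A]$. We get a class on $X_l$, and we let $\zeta_u$ be its image in $\cY$.

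Over $[1,\ldots,1]$ the sections are distinct coordinates on $U_A$, and their common zero locus is $U_A\cap U_{uA'}$. By $B$-equivariance they are transversal over the whole open orbit. So $\zeta_u$ has the required support and restriction. Integration along a $\mathbb P^1$-bundle $P_j/B_j$ is a divided difference, hence
\[
p_*\zeta_u=\int_X\prod_{b_j\in\Phi}c_1(\mathcal L_j)=\pm\,\vartheta_{b_1}\cdots\vartheta_{b_l}(1).
\]
Since $1\in I_{uA'}$, this belongs to $I_A$ by Lemma~\ref{cross}. \qed

\subsection{Absence of poles}\label{s42}

The next lemma is a variant of the transversality argument for Hessenberg varieties in~\cite{GKM}.

\begin{Lem}\label{dich}
Let $L\subset V$ be a subspace orthogonal to the gradients of $\Phi\cup\Psi$. If $GU_A\ne\g^{(1)}$, then there is a non-zero $\lambda\in P^\vee$, orthogonal to $L$, such that $U_A\subset GU_{A+k\lambda}$ for all large integers $k$.
\end{Lem}

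\noindent{\bf Proof.} Let $y\in U_A$. The map $G\times U_A\to\g^{(1)}$ has closed image and so is not dominant. Hence $[\g^{(0)},y]+U_A\ne\g^{(1)}$. Choose a non-zero $\xi\in\g^{(-1)}$ orthogonal to this subspace for the Killing form. Then $[y,\xi]\in\g^{(0)}$ is orthogonal to $\g^{(0)}$, so $[y,\xi]=0$. Further, $\xi$ lies in the sum of the spaces $\g_{-\dot a}$ with $a\in\Phi$ negative on $A$. For such $a$ and for $v\in A$, formula~\eqref{centre} gives
\[
(-\dot a,v-v_x)=c-a(v)>0 .
\]
So $\xi$ is nilpotent.

Let $\mathfrak l$ be the semisimple subalgebra generated by the root spaces with roots orthogonal to $L$. It is graded and $G$-stable, and it contains $\xi$. Include $\xi$ in an $\mathfrak{sl}_2$-triple in $\mathfrak l$, and let $z$ be the $\g^{(0)}$-component of the neutral element. Then $[z,\xi]=2\xi$ and $z\in[\xi,\mathfrak l]$. By Morozov's lemma, $z$ is itself the neutral element of a triple containing $\xi$. Thus $z=g\lambda$ with $g\in G$ and $0\ne\lambda\in P^\vee\cap L^\perp$.

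Write $\g^{\lambda\ge0}$ for the sum of the non-negative eigenspaces of $\operatorname{ad}\lambda$. Since $y$ commutes with $\xi$, we have $y\in g\,\g^{\lambda\ge0}$. The stabilizer of $\g^{\lambda\ge0}$ in $G$ is parabolic. So by the Bruhat decomposition, after replacing $\lambda$ by a $W_x$-conjugate, we may take $g\in B_A$. Then
\[
g^{-1}y\in U_A\cap\g^{\lambda\ge0}\subset U_{A+k\lambda}
\]
for large $k$. The last space does not depend on $k$ when $k$ is large, and only finitely many such spaces occur as $y$ varies. The sets $GU_{A+k\lambda}$ are closed and $U_A$ is irreducible, so one of them contains $U_A$. \qed\\

\noindent{\bf Proof of Proposition~\ref{nopoles}.} Let $C\ne\TT$ be a component of the invariant set $\cD$. Choose $x\in C$ lying on no other component and such that $\Phi(x)=\Phi(C)$, $\Psi(x)=\Psi(C)$. This excludes only countably many proper closed subsets of $C$.

We claim that $GU_\cA=\g^{(1)}$. Otherwise take $\lambda$ from Lemma~\ref{dich} with $L=L(C)$. If $x-k\hbar\lambda\in\cD$ for all large $k$, then $x+\CC\lambda\subset\cD$ by Lemma~\ref{dense}. This set would lie in $C$, contrary to $\lambda\notin L(C)$. So $I_{\cA+k\lambda}=\cS$ for arbitrarily large $k$. Lemma~\ref{conv} now gives $I_\cA=\cS$, which contradicts $x\in\cD$.

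Let $\cD'$ be the union of the components of $\cD$ of dimension greater than $\dim C$. It is invariant by Lemma~\ref{local}, and $x\notin\cD'$. By the claim, $U_A\subset GU_\cA$ for every alcove $A$. Applying Lemma~\ref{conv} to $\cD'$, we get $w^{-1}x\notin\cD'$ for all $w\in\wh W$. Hence all the planes $w^{-1}C$, $w\in W(C)$, are components of $\cD$. By Lemma~\ref{local}(a) and~\eqref{step}, $C$ is admissible. But by~\eqref{centre} the point $v_x$ lies in $\Omega(C)$ and on every wall of $\Psi(C)$. So $\Psi(C)=\emptyset$. \qed

\subsection{Extended Dynkin diagrams}\label{s43}

For a plane $C$ and a root $\beta$ orthogonal to $L(C)$, let $\chi(\beta)\in\cE$ be the class of the constant $e^\beta|_C$. If $t^2\ne1$, the condition $\Psi(C)=\emptyset$ means that $\chi(\beta)\ne1$ for all such $\beta$.\\

\noindent{\bf Proof of the first claim and of part (i) of Theorem~\ref{ThB}.} Let $C\ne\TT$ be a component of an invariant set. It is balanced, and $\Psi(C)=\emptyset$. For distinct $a,b\in\Phi_+(C)$ we have $\dot a-\dot b\notin R$, since otherwise $a-b\in\Psi(C)$. In particular $(\dot a,\dot b)\le0$.

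Split $\Phi_+(C)$ into mutually orthogonal connected pieces $\Sigma_\ell$. The gradients of each piece satisfy a relation with positive coefficients, so its Cartan matrix is of affine type \cite[Ch.~4]{Kac}. The type $A_{2k}^{(2)}$ is impossible, as it needs two roots whose lengths have ratio $2$. In every other affine type the gradients consist of a basis $S_\ell$ of an irreducible root system $R_\ell$ and of the negative of a positive root $\theta_\ell\in R_\ell$. Since $\theta_\ell+\alpha\notin R$ for all $\alpha\in S_\ell$, the root $\theta_\ell$ is maximal.

Let $h_\ell$ be the Coxeter number of $R_\ell$. Then $r_\ell=\sum_{a\in\Sigma_\ell}n_aa$ is a positive integer and $t^{2h_\ell}=e^{r_\ell\hbar}$. A root of $R_\ell$ of height $j$ has $\chi=t^{2j}$, and all the heights $1,\ldots,h_\ell-1$ occur. As $\chi\ne1$ on roots, we get $h=h_\ell\ge2$ and $r=r_\ell\ge1$.

It remains to check~\eqref{star} for $R_0=\bigcup_\ell R_\ell$. The roots $\beta\in\wt R$ with $\chi(\beta)\in\langle t^2\rangle\cong\ZZ/h$ form a root system $R_0'\supset R_0$ of the same rank. On an irreducible component of $R_0'$, with Coxeter number $h'$, the character $\chi$ is represented by a point $v$ which lies on no wall and is $1/h$ times a coweight. Move $v$ into the fundamental alcove of this component. The simple affine roots are then at least $1/h$ at $v$, and their sum weighted by the marks is $1$. So $h'\le h$. The number of roots in an irreducible system is its rank times its Coxeter number. Hence $|R_0'|\le|R_0|$ and $R_0'=R_0$. Thus $C$ is a wheel plane, and the invariant set is the union of the sets $\cD(C)$ over its components by Lemma~\ref{gallery}.

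Conversely, let $C$ be a wheel plane. The heights of the roots of $R_0$ are non-zero modulo $h$, and they equal $1$ modulo $h$ only on the sets $S_\ell\cup\{-\theta_\ell\}$. Together with~\eqref{star} this gives $\Psi(C)=\emptyset$ and $\Phi(C)=\Sigma$. So $C$ is admissible, and Theorem~\ref{ThA} applies. \qed\\

For part (ii) we need a lemma. Let $\rho_0^\vee$ be the half-sum of the positive coroots of $R_0$, and let $Q_0\subset\wt Q$ be the root lattices of $R_0\subset\wt R$.

\begin{Lem}\label{even}
Let $R_0$ be a closed subsystem all of whose components have Coxeter number $h$. Then $h\wt Q\subset Q_0$ and $(\wt Q,\rho_0^\vee)\subset\ZZ$.
\end{Lem}

\noindent{\bf Proof.} The lattice $\wt Q$ lies in the weight lattice of $R_0$. For an irreducible system, the quotient of the weight lattice by the root lattice is killed by the Coxeter number, as one sees from the tables in~\cite{Bourb}. This gives the first claim.

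For the second claim we may assume that $\wt R$ is irreducible. Let $\beta\in\wt R$. The identity $\sum_{\alpha\in R_0}(\alpha,\beta)^2/(\alpha,\alpha)=h(\beta,\beta)$ \cite[V, \S6.2]{Bourb} gives
\[
\sum_{\alpha\in R_0,\ \alpha>0}(\beta,\alpha^\vee)(\alpha,\beta^\vee)=2h.
\]
In types $A$, $D$, $E$, $G$ each summand has the parity of $(\beta,\alpha^\vee)$, so $(\beta,2\rho_0^\vee)$ is even.

In the other types we use the list of closed subsystems of full rank~\cite{Dyn}, in standard coordinates. In $B_k$ they are sums of systems $D_j$ and $B_j$, so $\rho_0^\vee\in\ZZ^k$. In $C_k$ they are sums of systems $C_j$, so $\rho_0^\vee\in(\frac12+\ZZ)^k$. In $F_4$ the proper ones with equal Coxeter numbers are $B_4$, $D_4$, $4A_1$ and $2A_2$. For the first three $\rho_0^\vee$ is $(4,3,2,1)$, $(3,2,1,0)$ and $(1,0,1,0)$, and for $2A_2$ it is a sum of two coroots. In each case $(\beta,\rho_0^\vee)\in\ZZ$. \qed\\

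\noindent{\bf Proof of part (ii) of Theorem~\ref{ThB}.} The subsystems conjugate to those given by proper subdiagrams of the extended diagram are exactly the systems
\[
R_v=\{\alpha\in R\mid(\alpha,v)\in\ZZ\},\qquad v\in E,
\]
as one sees by moving $v$ into the closure of $\cA$. The $h$-torsion subgroup of $\cE$ is $(\ZZ/h)^2$. So it equals $\langle t^2\rangle\times\langle\epsilon\rangle$ for some $\epsilon$ of order $h$.

Let $C$ be a wheel plane of type $R_0$. By~\eqref{star}, $R_0$ is closed. On $Q_0$ we have $\chi(\beta)=t^{2(\beta,\rho_0^\vee)}$. By Lemma~\ref{even}, $\chi(\beta)^h=\chi(h\beta)=1$ for all $\beta\in\wt Q$. So $\chi$ modulo $\langle t^2\rangle$ takes values in a cyclic group, which we embed in $\mathbb R/\ZZ$. Write this character as $\beta\mapsto(\beta,v)$ with $v\in E$. By~\eqref{star}, $R_v\cap\wt R=R_0$. After adding to $v$ a generic vector orthogonal to $R_0$, we get $R_v=R_0$.

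Conversely, let all the components of $R_0=R_v\ne\emptyset$ have Coxeter number $h$. By Lemma~\ref{even} the formula
\[
\chi(\beta)=t^{2(\beta,\rho_0^\vee)}\epsilon^{h(\beta,v)}
\]
defines a homomorphism $\wt Q\to\cE$. Lift it to $\CC^*$ and extend it to $P$. This gives a point of $\TT$. The plane through this point with direction $R_0^\perp$ satisfies~\eqref{star}. It also satisfies $e^a=t^2$ on a set $\Sigma$ with the required gradients and relations. Since $r>0$, the region where $\Sigma$ is positive is non-empty, so it contains an alcove $w\cA$. Applying $w^{-1}$ makes $\Sigma$ positive and yields a wheel plane. \qed

\subsection{Examples with unequal parameters}\label{s44}

Two features of Theorem~\ref{ThB} can fail for unequal parameters: an invariant set need not be a union of equidimensional invariant sets, and an admissible plane need not come from extended Dynkin diagrams. We write $e^{\eta_l}$ and $e^{\eta_s}$ for the values of $t_\alpha^2$ on long and short roots.

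\begin{Ex}
Let $R=B_2$, $\eta_l=\hbar/2$, $\eta_s=\hbar$, with $a_1=e_1-e_2$, $a_2=e_2$ and $a_0=[-e_1-e_2,1]$. The union $\cD_1$ of the two lines $x_1\pm x_2=\hbar/2$ is invariant by Corollary~\ref{CorFS}. The point $p=(\hbar/2,\hbar)$ is not on $\cD_1$ and is fixed by $\Pi$. We have $a_2\in\Phi(p)$, and no $a_i$ belongs to $\Psi(p)$. The points $s_1p=(\hbar,\hbar/2)$ and $s_0p=(0,\hbar/2)$ lie on $\cD_1$. So $\cD_1\cup\{p\}$ is invariant by Lemma~\ref{local}.

However, by Lemma~\ref{gallery} any invariant set containing $p$ contains $s_1s_0p=(\hbar/2,0)$, where $e^{a_2}=1$. So $p$ lies in no finite invariant set, and condition (2) of Theorem~\ref{ThA} cannot be replaced by admissibility.
\end{Ex}

\begin{Ex}
Let $R=F_4$, with $\alpha_1,\alpha_2$ long and $\alpha_3,\alpha_4$ short. Let $4(\eta_l+\eta_s)=\hbar$ with generic $\eta_l$, and define $p$ by $(\alpha_i,p)=\eta_{\alpha_i}$. The gradient of a root in $\Psi(p)$ must have height $\pm8$, and that of a root in $\Phi(p)$ must have height $1$, $9$ or $-7$. Inspecting these roots gives $\Psi(p)=\emptyset$ and
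\[
\Phi(p)=\Delta\cup\{[-\gamma,1]\},\qquad \gamma=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4 .
\]
So $p$ is admissible. Since $(-\gamma,\alpha_3)>0$, the simplex $\Omega(p)$ has an obtuse dihedral angle, and $\Phi(p)$ is not an extended Dynkin diagram.
\end{Ex}

\section{Matrix Macdonald-Ruijsenaars systems}\label{s5}

In this section we restrict the algebra $\mathfrak R$ to an arbitrary admissible plane $C$. The parameters may be unequal. For equal parameters this covers every component of every invariant set.

\subsection{The restriction homomorphism}

Put $L=L(C)$, and write $\nu=\bar\nu+\nu^\perp$ with $\bar\nu\in L$ and $\nu^\perp\perp L$. To each coweight $\nu$ in the closure $\overline\Omega$ of $\Omega(C)$ we attach the map
\[
\phi_\nu\colon C\to\TT/W,\qquad x\mapsto W(x-\hbar\nu^\perp).
\]
There are finitely many such maps, since $\Omega(C)$ is bounded modulo $L$. Let $\phi^1,\ldots,\phi^N$ be the distinct ones. For $f\in\cP^W$ put $f_j=f\circ\phi^j$, and let $\vec f$ be the column $(f_1,\ldots,f_N)$. Let $\overline{\mathbb D}$ be the algebra of difference operators on $C$ with rational coefficients and with shifts $\tau(\bar\lambda)\psi(x)=\psi(x-\hbar\bar\lambda)$, $\lambda\in P^\vee$.

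\begin{Th}\label{ThC}
For each $M\in\mathfrak R$ there is a unique $N\times N$ matrix $\overline M$ over $\overline{\mathbb D}$ such that $\overrightarrow{Mf}=\overline M\vec f$ for all $f\in\cP^W$. The map $M\mapsto\overline M$ is an algebra homomorphism, so its image $\overline{\mathfrak R}$ is commutative.
\end{Th}

\noindent{\bf Proof.} We claim that for $F\in\cH$ and $w\in W(C)$ there are rational functions $F_{w,w'}$ on $C$, almost all zero, such that
\begin{equation}\label{exp}
(Ff)(w^{-1}x)=\sum_{w'\in W(C)}F_{w,w'}(x)\,f(w'^{-1}x),\qquad f\in\cP,\ x\in C.
\end{equation}
This is clear for $F\in\cP$ and $F\in\Pi$. For $F=T_i$ the only terms are $w'=w$ and $w'=ws_i$, with coefficients $t_i-c_{wa_i}$ and $c_{wa_i}$. These restrict to $C$ by admissibility, and by~\eqref{step} the second one vanishes if $ws_i\notin W(C)$. The property~\eqref{exp} is preserved by sums and products, so the claim follows.

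The coweights in $\overline\Omega$ are exactly the points $w(0)$ with $w\in W(C)$. If $f\in\cP^W$, $\nu=w(0)$ and $\phi_\nu=\phi^j$, then $f(w^{-1}x)=\tau(\bar\nu)f_j(x)$. So~\eqref{exp}, shifted by $\tau(-\bar\nu)$, gives the $j$-th row of $\overline M$.

For uniqueness we show that the maps $x\mapsto\phi^j(x-\hbar\bar\lambda)$ are distinct for distinct pairs $(j,\bar\lambda)$. Suppose that two of them coincide. As $C$ is irreducible, there is a single $u\in W$ with
\[
u(x-\hbar\nu^\perp-\hbar\bar\lambda)=x-\hbar\nu'^\perp-\hbar\bar\lambda'\qquad\text{for all }x\in C.
\]
Then $u$ fixes $L$ pointwise. Evaluating $e^\mu$ with $\mu\in P\cap L$ gives $\bar\lambda=\bar\lambda'$, and so $\phi_\nu=\phi_{\nu'}$.

Thus $f\mapsto\tau(\bar\lambda)f_j$ are distinct homomorphisms from $\cP^W$ to the field $\CC(C)$. By Dedekind's lemma they are linearly independent over this field. This proves uniqueness, which in turn gives $\overline{MM'}=\overline M\;\overline{M'}$. \qed

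\subsection{Integrability}

\begin{Th}\label{ThD}
The algebra $\overline{\mathfrak R}$ contains $d=\dim C$ algebraically independent operators.
\end{Th}

\noindent{\bf Proof.} The kernel of $f\mapsto\vec f$ is $J=I_{\cD(C)}\cap\cP^W$, and $\cP^W/J$ has Krull dimension $d$. The ring $\cP^W$ is a polynomial ring in the functions $m_{\omega_i}$, where the $\omega_i$ are the fundamental weights. Order the dominant weights by height and then lexicographically. This is a monomial order which refines the dominance order. The initial ideal of $J$ also has dimension $d$. So there are $d$ fundamental weights such that no element of the semigroup $\Lambda$ generated by them is the leading weight of an element of $J$.

If $\overline M=0$, then $Mm_\mu\in J$, so $\gamma_\mu(M)=0$ for all $\mu\in\Lambda$ by~\eqref{triang}. Therefore the algebra $\mathfrak A$ of the functions $\mu\mapsto\gamma_\mu(M)$ on $\Lambda$ is a quotient of $\overline{\mathfrak R}$. The functions $\mu\mapsto e^{(\nu,\varrho-\hbar\mu)}$, $\nu\in P^\vee$, span the group algebra of a lattice of rank $d$, by the argument of Lemma~\ref{dense}. This algebra is integral over $\mathfrak A$, because $\CC[P^\vee]$ is integral over $\CC[P^\vee]^W$. So $\mathfrak A$ has transcendence degree $d$. \qed

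\subsection{Size of the matrices and examples}

\begin{Prop}\label{PropSize}
Let $t_a^2=e^{r\hbar/h}$ for all $a$, with coprime integers $r\ge1$ and $h\ge2$. Let $C$ be a wheel plane of type $R_0$, and let $e_1,\ldots,e_k$ be the exponents of all the components of $R_0$. Then
\[
N\le\prod_{i=1}^k\frac{r+e_i}{1+e_i},
\]
with equality if $R_0$ is parabolic. In particular, the operators are scalar if $r=1$.
\end{Prop}

\noindent{\bf Proof.} Let $W_0$, $P_0^\vee$, $Q_0^\vee$ and $\cA_0$ be the Weyl group, the coweight and coroot lattices and the fundamental alcove of $R_0$. Let $v_0\perp L$ be the rational point with $a(v_0)=r/h$ for all $a\in\Sigma$. Then $\Sigma$ consists of all affine roots with gradient in $R_0$ that take this value at $v_0$. The plane $C$ is the image of $\hbar v_0+2\pi i\kappa+L$ for some $\kappa\in P_0^\vee$.

Let $u\in W_0$. Since $u\kappa-\kappa\in Q^\vee$ and $\hbar\notin\pi i\mathbb Q$, the identity $u(x-\hbar\nu^\perp)=x-\hbar\nu'^\perp$ holds on $C$ if and only if $\tau(\nu'^\perp)u\tau(-\nu^\perp)$ fixes $v_0$, that is, preserves $\Sigma$. Let $\Gamma$ be the stabilizer of $\Sigma$ in $W_0\ltimes\tau(P_0^\vee)$. We conclude that $\phi_\nu=\phi_{\nu'}$ whenever $\nu'^\perp\in\Gamma\nu^\perp$. If $R_0$ is parabolic, the converse also holds, because $W_0$ is then the pointwise stabilizer of $L$. In that case, moreover, $P^\vee$ projects onto $P_0^\vee$.

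After a translation by an element of $P_0^\vee$, the projection of $\overline\Omega$ becomes $r\overline{\cA}_0$. So it remains to count the $\Gamma$-orbits in $P_0^\vee\cap r\overline{\cA}_0$. The group $\Gamma$ is obtained by rescaling the stabilizer of $\cA_0$, which acts simply transitively on $P_0^\vee/Q_0^\vee$. The order of this quotient is prime to $r$, since its exponent divides $h$. So $\Gamma$ also acts simply transitively on it, and each orbit has exactly one point in $Q_0^\vee$. Hence the number of orbits is $|Q_0^\vee\cap r\overline{\cA}_0|$, which is the number of $W_0$-orbits in $Q_0^\vee/rQ_0^\vee$. By Haiman's formula \cite[Theorem~7.4.4]{Hai}, applied to each component, this number is $\prod_i(r+e_i)/(1+e_i)$. \qed\\

For $r=1$ and $C=\cD_0$, uniqueness in Theorem~\ref{ThC} shows that the $\overline M$ are the operators of~\cite{FS}.

\begin{Ex}
Let $R=E_8$. For $t^2=e^{\hbar/3}$ the types of wheel planes are $A_2$, $2A_2$ and $3A_2$. The last one is not parabolic, so its planes do not occur in~\cite{FS}. They carry commuting scalar operators in two variables. For $t^2=e^{5\hbar/6}$ the type $D_4$ gives commuting $20\times20$ matrix operators in four variables.
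\end{Ex}

\begin{Ex}
Let $R=A_n$, $t^2=e^{3\hbar/2}$ and $R_0=A_1$, so that $N=2$. We regard functions on $\TT$ as functions of $x_1,\ldots,x_{n+1}$ invariant under simultaneous shifts. Put $\zeta_1=3\hbar/4$ and $\zeta_2=\hbar/4$, so that $f_k=f(x_1,\ldots,x_{n-1},y+\zeta_k,y-\zeta_k)$. Since $g(-3\hbar/2)=0$, the operator~\eqref{MR} restricts to
\[
\overline M=\begin{pmatrix}
K_1& g(\tfrac{3\hbar}2)\,b(y-\zeta_1)\,\T_y^{\hbar/2}\\[4pt]
g(-\tfrac\hbar2)\,b(y+\zeta_2)\,\T_y^{\hbar/2}& K_2+g(\tfrac\hbar2)\,b(y-\zeta_2)\,\T_y^{\hbar/2}
\end{pmatrix},
\]
where $b(z)=\prod_{j=1}^{n-1}g(x_j-z)$ and
\[
K_k=\sum_{i=1}^{n-1}g(y+\zeta_k-x_i)\,g(y-\zeta_k-x_i)\prod_{j\le n-1,\ j\ne i}g(x_j-x_i)\;\T^\hbar_{x_i}.
\]
This is a matrix counterpart of Chalykh's operator~\cite{Chalykh}.
\end{Ex}

\section{Concluding remarks}

Theorem~\ref{ThA} reduces the classification of invariant radical ideals to a finite check for any given parameters, and Theorem~\ref{ThB} carries it out for equal parameters. For unequal parameters we have not reduced the criterion to a list of diagrams. The examples of Subsection~\ref{s44} show that such a list would have to be of a different kind. The step that breaks down is Lemma~\ref{dich}, since the roots of $\Phi$ no longer determine a single graded piece of $\g$.

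The generators of DAHA of types $\wh R^\vee$ and $(C_n^\vee,C_n)$ also have the form~\eqref{Ti}, with other functions $c_a$. The proof of Theorem~\ref{ThA} applies to them once $\Phi(C)$ and $\Psi(C)$ are defined by the zeros and the poles of these functions along $C$. It would be useful to make the answer explicit in these cases. We have not considered non-radical submodules, or roots of unity $q$.

\end{document}
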